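\documentclass[11pt]{article}
\usepackage[total={7in, 8in}]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\End{\operatorname{End}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\diag{\operatorname{diag}}
\newcommand\tr{\operatorname{tr}}

\title{A short proof of on-diagonal asymptotics for heat kernels of a class of inhomogeneous operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randles and Saloff-Coste determined the on-diagonal size, in small and large time, of the heat kernels attached to symbols of the form $P(\eta,\zeta)=P_1(\eta+Q(\zeta))+P_2(\eta)$. For $(\eta+\zeta^2)^2+\eta^4$, the large-time rate is $t^{-5/8}$. We give a short proof of their theorem, starting from the definitions. After a change of variables, every sublevel set of $P$ lies between two fixed balls, and the heat kernel at the origin is a Laplace transform of the volumes of these sets. The proof also shows that $Q$ need not be differentiable and that the exponents of $P_1$ and $P_2$ need not commute.
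\end{abstract}

\noindent{\small\bf 2020 Mathematics Subject Classification:} Primary 35K08; Secondary 35K25, 42B99.\\

\noindent{\small\bf Keywords:} Heat kernels, on-diagonal asymptotics, inhomogeneous symbols, sublevel sets

\section{Introduction}

The operator
\begin{equation*}
\Lambda=(i\partial_{x_1}-\partial_{x_2}^2)^2+\partial_{x_1}^4
\end{equation*}
is elliptic of order four on the plane. Its symbol is $P(\xi)=(\eta+\zeta^2)^2+\eta^4$, where $\xi=(\eta,\zeta)$, and the semigroup $e^{-t\Lambda}$ is given by convolution with
\begin{equation}\label{eq:Kernel}
H_P^t(x)=\frac{1}{(2\pi)^d}\int_{\R^d}e^{-tP(\xi)}e^{-ix\cdot\xi}\,d\xi,
\end{equation}
here with $d=2$. In small time, the principal symbol shows that $\varphi(t):=H_P^t(0)$ is of order $t^{-1/2}$. In large time, no dilation of the coordinate axes produces an integrable limit in \eqref{eq:Kernel}. Motivated by the study of convolution powers on $\mathbb{Z}^d$, Randles and Saloff-Coste \cite{RSC23} showed that\footnote{We write $f\asymp g$ on a set when $f/g$ is bounded above and below there by positive constants. Numbered statements of \cite{RSC23} refer to the arXiv version.} $\varphi(t)\asymp t^{-5/8}$ for $t\geq 1$.

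The exponent $5/8$ can be read off from the area of $\{P\leq s\}$. In the coordinates $u=\eta+\zeta^2$ and $\zeta$, which preserve area, this set is $\{u^2+(u-\zeta^2)^4\leq s\}$. For $0<s\leq 1$, it lies between the rectangles
\begin{equation*}
\left\{|u|\leq \tfrac12 s^{1/2},\ |\zeta|\leq\tfrac12 s^{1/8}\right\}\qquad\mbox{and}\qquad\left\{|u|\leq s^{1/2},\ |\zeta|\leq\sqrt{2}\,s^{1/8}\right\},
\end{equation*}
so its area is comparable to $s^{5/8}$. The large-time rate is this area at $s=1/t$.

In this article, we show that the same observation proves the main theorem of \cite{RSC23}, Theorem 3.1 there, in full generality. That theorem concerns symbols
\begin{equation*}
P(\eta,\zeta)=P_1(\eta+Q(\zeta))+P_2(\eta)
\end{equation*}
on $\R^a\times\R^b$, where $P_1$, $P_2$ and $Q$ are homogeneous with respect to groups of linear dilations. It gives exponents $\mu_0$ and $\mu_\infty$ for which $\varphi(t)\asymp t^{-\mu_0}$ in small time and $\varphi(t)\asymp t^{-\mu_\infty}$ in large time. The original proof, which is the only one we know of, bounds the rescaled symbol pointwise on all of $\R^{a+b}$ from above and below by homogeneous functions. These bounds \cite[Lemma 3.3]{RSC23} are assembled in an appendix from four further lemmas, and they are integrated by means of the generalized polar-coordinate formula of Bui and Randles \cite{BR22}. Working with sublevel sets makes all of these steps unnecessary. On such a set the two summands of $P$ are bounded separately, so $P_1$ never has to be compared with $P_2$, and the Euclidean triangle inequality suffices.

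We take from \cite{RSC23} the shear $(\eta,\zeta)\mapsto(\eta-Q(\zeta),\zeta)$ and the choice of dilations in the two regimes. In the plane, shears of this kind also underlie Varchenko's adapted coordinates \cite{Va76,IM11}. The passage between Laplace integrals and volumes of sublevel sets is classical. It is the Abelian half of Karamata's theorem \cite{BGT87}; see Lasserre \cite{La15} for homogeneous functions and Ievlev \cite{Ie26} for a recent discussion. Our contribution is to observe that, for the symbols above, these volumes can be estimated by a boundedness argument alone (Lemma \ref{lem:Volume}).

Section \ref{sec:Hom} contains the definitions and one elementary lemma. In Section \ref{sec:OnDiagonal}, we prove the theorem, under somewhat weaker hypotheses than those of \cite{RSC23}, and then recover the exact limits of \cite[Theorem 3.4]{RSC23}. No result of \cite{RSC23} or \cite{BR22} is used in the proofs.

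\section{Homogeneous Functions}\label{sec:Hom}

For $E\in\End(\R^n)$ and $t>0$, put $t^E=\exp((\ln t)E)$, so that $\det t^E=t^{\tr E}$. The group $\{t^E\}$ is \textit{non-expanding} if $\sup_{0<t\leq 1}\|t^E\|<\infty$, and \textit{contracting} if $t^E\to 0$ as $t\to 0$. We write $m$ for Lebesgue measure and, for a continuous function $f:\R^n\to[0,\infty)$,
\begin{equation*}
V_f(s)=m\{\xi\in\R^n:f(\xi)\leq s\}.
\end{equation*}
The \textit{exponent set} $\Exp(f)$ consists of those $E\in\End(\R^n)$ for which $f(t^E\xi)=tf(\xi)$ for all $t>0$ and $\xi\in\R^n$. We call $f$ \textit{positive homogeneous} if it is continuous, it vanishes exactly at the origin, and $\Exp(f)\neq\varnothing$. The definition in \cite{BR22,RSC23} also requires one of several equivalent conditions, for instance that some exponent generate a contracting group. This requirement is automatically met, by Lyapunov's familiar argument for linear systems.

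\begin{lemma}\label{lem:Bounded}
Let $f$ be positive homogeneous on $\R^n$ and let $E\in\Exp(f)$. Then $\{t^E\}$ is contracting and $\tr E>0$. For each $s>0$, the set $\{f\leq s\}$ is bounded and $V_f(s)=s^{\tr E}V_f(1)>0$.
\end{lemma}
\begin{proof}
Suppose that $E$ has an eigenvalue with non-positive real part. The real or imaginary part of an eigenvector is then a vector $\xi\neq 0$ for which $t^E\xi$ stays bounded for $t\geq 1$. This contradicts $f(t^E\xi)=tf(\xi)\to\infty$. So all eigenvalues have positive real part, which gives the first assertion.

Let $c>0$ be the minimum of $f$ on the unit sphere. If $|\xi|\geq 1$, then $|t^E\xi|=1$ for some $0<t\leq 1$, and so $f(\xi)\geq tf(\xi)\geq c$. Thus $\{f\leq c/2\}$ is a bounded neighborhood of $0$. The remaining assertions follow from $\{f\leq s\}=s^E\{f\leq 1\}$.
\end{proof}

By the formula for $V_f$, the number $\mu_f:=\tr E$ is the same for all $E\in\Exp(f)$. It is called the \textit{homogeneous order} of $f$.

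A map $Q:\R^b\to\R^a$ is \textit{nondegenerate} if $Q(\zeta)\neq 0$ for $\zeta\neq 0$. It is \textit{homogeneous with respect to} $(E,F)\in\End(\R^a)\times\End(\R^b)$ if $Q(t^F\zeta)=t^EQ(\zeta)$ for all $t>0$ and $\zeta\in\R^b$. Suppose that $Q$ is continuous and has both properties, and that $E\in\Exp(f)$ for a positive homogeneous $f$. Then
\begin{equation*}
f(\pm Q(t^F\zeta))=tf(\pm Q(\zeta)).
\end{equation*}
Taking $\zeta=0$ shows that $Q(0)=0$. Hence $f\circ Q$ and $f\circ(-Q)$ are positive homogeneous, with exponent $F$ and order $\tr F$.

\section{On-Diagonal Asymptotics}\label{sec:OnDiagonal}

\begin{theorem}\label{thm:Main}
Let $a,b\geq 1$ and $d=a+b$. Let $P_1$ and $P_2$ be positive homogeneous on $\R^a$, let $Q:\R^b\to\R^a$ be continuous and nondegenerate, and put
\begin{equation*}
P(\eta,\zeta)=P_1(\eta+Q(\zeta))+P_2(\eta)
\end{equation*}
for $(\eta,\zeta)\in\R^a\times\R^b$. Assume that, for $k=1,2$, there are $E_k\in\Exp(P_k)$ and $F_k\in\End(\R^b)$ such that:
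\begin{enumerate}
\item\label{cond:Hom} $Q$ is homogeneous with respect to both $(E_1,F_1)$ and $(E_2,F_2)$.
\item\label{cond:Bounded} $s^{-E_2}s^{E_1}$ is bounded for $0<s\leq 1$, and $s^{-E_1}s^{E_2}$ is bounded for $s\geq 1$.
\end{enumerate}
Then the integral \eqref{eq:Kernel} converges absolutely for all $t>0$ and $x\in\R^d$, and $\varphi(t)=H_P^t(0)$ satisfies
\begin{equation*}
\varphi(t)\asymp\begin{cases}
t^{-\mu_0} & 0<t\leq 1\\
t^{-\mu_\infty} & t\geq 1
\end{cases}
\end{equation*}
where
\begin{equation*}
\mu_0=\mu_{P_2}+\mu_{P_1\circ Q}=\tr E_2+\tr F_1\qquad\mbox{and}\qquad\mu_\infty=\mu_{P_1}+\mu_{P_2\circ(-Q)}=\tr E_1+\tr F_2.
\end{equation*}
\end{theorem}

\begin{remark}\label{rmk:Compare}
In Theorem 3.1 of \cite{RSC23}, $Q$ is assumed to be $C^1$ and nondegenerate multivariate homogeneous, which includes being continuous and nondegenerate. In place of Condition \ref{cond:Bounded}, it is assumed there that $[E_1,E_2]=0$ and that $\{t^{E_1-E_2}\}$ is non-expanding. For commuting exponents,
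\begin{equation*}
s^{-E_2}s^{E_1}=s^{E_1-E_2}\qquad\mbox{and}\qquad s^{-E_1}s^{E_2}=(1/s)^{E_1-E_2},
\end{equation*}
so Condition \ref{cond:Bounded} holds. Thus Theorem \ref{thm:Main} contains the theorem of Randles and Saloff-Coste.
\end{remark}

\begin{example}\label{ex:Intro}
For $P(\eta,\zeta)=(\eta+\zeta^2)^2+\eta^4$, the exponents are the scalars $E_1=1/2$, $E_2=1/4$, $F_1=1/4$ and $F_2=1/8$. Hence $\mu_0=1/2$ and $\mu_\infty=5/8$.
\end{example}

One lemma serves for both small and large time.

\begin{lemma}\label{lem:Volume}
Let $f$ and $g$ be positive homogeneous on $\R^a$, with $A\in\Exp(f)$ and $B\in\Exp(g)$. Let $q:\R^b\to\R^a$ be continuous, nondegenerate and homogeneous with respect to $(B,F)$. If $L_s:=s^{-B}s^A$ is bounded for $s$ in an interval $J\subseteq(0,\infty)$, then
\begin{equation*}
m\{(\eta,\zeta):f(\eta)+g(\eta+q(\zeta))\leq s\}\asymp s^{\tr A+\tr F}
\end{equation*}
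for $s\in J$.
\end{lemma}
\begin{proof}
The substitution $(\eta,\zeta)=(s^Au,s^Fz)$ has determinant $s^{\tr A+\tr F}$ and, by homogeneity, it turns the set in question into
\begin{equation*}
K_s=\{(u,z):f(u)+g(L_su+q(z))\leq 1\}.
\end{equation*}
It therefore suffices to place $K_s$ between two balls that do not depend on $s\in J$. Let $M=\sup_{s\in J}\|L_s\|$.

As $(u,z)\to 0$, we have $|L_su+q(z)|\leq M|u|+|q(z)|\to 0$, uniformly in $s\in J$. Since $f$ and $g$ are continuous and vanish at $0$, the sets $K_s$ contain a common ball.

By Lemma \ref{lem:Bounded}, $\{f\leq 1\}$ and $\{g\leq 1\}$ lie in a ball of some radius $\rho$ about $0$. For $(u,z)\in K_s$, we thus have $|u|\leq\rho$ and $|L_su+q(z)|\leq\rho$, whence $|q(z)|\leq(1+M)\rho$. So $z$ belongs to a fixed sublevel set of $g\circ q$, and this set is bounded by Lemma \ref{lem:Bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
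Lemma \ref{lem:Volume}, with $(f,g,q)=(P_2,P_1,Q)$ and $(A,B,F)=(E_2,E_1,F_1)$, gives $V_P(s)\asymp s^{\mu_0}$ for $s\geq 1$. Translating $\eta$ by $Q(\zeta)$ for each fixed $\zeta$, we see from Tonelli's theorem that
\begin{equation*}
V_P(s)=m\{(\eta,\zeta):P_1(\eta)+P_2(\eta-Q(\zeta))\leq s\}.
\end{equation*}
So the same lemma, with $(f,g,q)=(P_1,P_2,-Q)$ and $(A,B,F)=(E_1,E_2,F_2)$, gives $V_P(s)\asymp s^{\mu_\infty}$ for $s\leq 1$. Thus $V_P\asymp v$ on $(0,\infty)$, where $v(s)=s^{\mu_\infty}$ for $s\leq 1$ and $v(s)=s^{\mu_0}$ for $s\geq 1$. Because $\ln v$ is a continuous piecewise linear function of $\ln s$ with slopes $\mu_\infty$ and $\mu_0$, the ratio $v(r/t)/v(1/t)$ lies between $r^{\mu_0}$ and $r^{\mu_\infty}$. Hence there are constants $c,C>0$ for which
\begin{equation}\label{eq:Ratio}
c\min\{r^{\mu_0},r^{\mu_\infty}\}\leq\frac{V_P(r/t)}{v(1/t)}\leq C\max\{r^{\mu_0},r^{\mu_\infty}\}
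\end{equation}
for all $r,t>0$. Writing $e^{-tP(\xi)}=\int_{tP(\xi)}^\infty e^{-r}\,dr$ and using Tonelli's theorem, we have
\begin{equation}\label{eq:Laplace}
\int_{\R^d}e^{-tP(\xi)}\,d\xi=\int_0^\infty e^{-r}V_P(r/t)\,dr.
\end{equation}
By \eqref{eq:Ratio}, this is finite and comparable to $v(1/t)$ for $t>0$, which is the assertion of the theorem.
\end{proof}

The same formulas give the limits found in \cite[Theorem 3.4]{RSC23}. It is assumed there that $E_1$ and $E_2$ commute and that $\{t^{E_1-E_2}\}$ is contracting. By the identities in Remark \ref{rmk:Compare}, both parts of the following theorem apply in that case.

\begin{theorem}\label{thm:Limit}
In the setting of Theorem \ref{thm:Main}, let
\begin{equation*}
P_\infty(\eta,\zeta)=P_1(\eta)+P_2(-Q(\zeta))\qquad\mbox{and}\qquad P_0(\eta,\zeta)=P_2(\eta)+P_1(Q(\zeta)).
\end{equation*}
\begin{enumerate}
\item If $s^{-E_2}s^{E_1}\to 0$ as $s\to 0$, then $\lim_{t\to\infty}t^{\mu_\infty}\varphi(t)=H_{P_\infty}^1(0)$.
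\item If $s^{-E_1}s^{E_2}\to 0$ as $s\to\infty$, then $\lim_{t\to 0}t^{\mu_0}\varphi(t)=H_{P_0}^1(0)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first part, take $K_s$ from the application of Lemma \ref{lem:Volume} to $s\leq 1$, so that $m(K_s)=s^{-\mu_\infty}V_P(s)$. The function $P_\infty$ is positive homogeneous with exponent $E_1\oplus F_2$. Hence $V_{P_\infty}(r)=r^{\mu_\infty}V_{P_\infty}(1)$, and the continuity of this expression in $r$ shows that $\{P_\infty=1\}$ is a null set. Off this set, the indicator of $K_s$ tends to that of $\{P_\infty\leq 1\}$ as $s\to 0$, because $L_s\to 0$. As the sets $K_s$ lie in a fixed ball, $m(K_s)\to V_{P_\infty}(1)$. Therefore $t^{\mu_\infty}V_P(r/t)\to V_{P_\infty}(r)$ as $t\to\infty$, for each $r>0$. By \eqref{eq:Ratio}, dominated convergence applies in \eqref{eq:Laplace} and gives
\begin{equation*}
\lim_{t\to\infty}t^{\mu_\infty}\int_{\R^d}e^{-tP(\xi)}\,d\xi=\int_0^\infty e^{-r}V_{P_\infty}(r)\,dr=\int_{\R^d}e^{-P_\infty(\xi)}\,d\xi.
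\end{equation*}
The second part follows in the same way from the application of Lemma \ref{lem:Volume} to $s\geq 1$. There the limiting function is $P_0$, with exponent $E_2\oplus F_1$.
\end{proof}

In Example \ref{ex:Intro}, $P_\infty(\eta,\zeta)=\eta^2+\zeta^8$, and we recover the limit $t^{5/8}\varphi(t)\to\Gamma(9/8)/(2\pi^{3/2})$ of \cite{RSC23}. The next example shows that non-commuting exponents occur even for polynomial symbols.

\begin{example}
Take $a=2$, $b=1$, $P_1(\eta)=\eta_1^2+\eta_2^4$, $P_2(\eta)=(\eta_1+\eta_2)^6+\eta_2^8$ and $Q(\zeta)=(\zeta^2,0)$, so that
\begin{equation*}
P(\eta,\zeta)=(\eta_1+\zeta^2)^2+\eta_2^4+(\eta_1+\eta_2)^6+\eta_2^8.
\end{equation*}
Any exponent $E$ of a smooth function $f$ satisfies $\nabla f(\xi)\cdot E\xi=f(\xi)$. For $f(x,y)=x^j+y^k$ with $2\leq j<k$, comparing coefficients forces $E=\diag(1/j,1/k)$. Hence the only exponents of $P_1$ and $P_2$ are, respectively,
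\begin{equation*}
E_1=\begin{pmatrix}1/2&0\\0&1/4\end{pmatrix}\qquad\mbox{and}\qquad E_2=\begin{pmatrix}1/6&1/24\\0&1/8\end{pmatrix},
\end{equation*}
and these do not commute. Condition \ref{cond:Hom} holds with $F_1=1/4$ and $F_2=1/12$. Both matrices are diagonalizable, so $\|s^{-E_2}s^{E_1}\|\leq Cs^{1/12}$ for $s\leq 1$ and $\|s^{-E_1}s^{E_2}\|\leq Cs^{-1/12}$ for $s\geq 1$. Theorems \ref{thm:Main} and \ref{thm:Limit} therefore apply, with $\mu_0=13/24$, $\mu_\infty=5/6$ and $P_\infty(\eta,\zeta)=\eta_1^2+\eta_2^4+\zeta^{12}$. In particular,
\begin{equation*}
\lim_{t\to\infty}t^{5/6}\varphi(t)=\frac{1}{\pi^3}\Gamma(3/2)\Gamma(5/4)\Gamma(13/12).
\end{equation*}
\end{example}

\section{Discussion}

By \eqref{eq:Laplace}, $\varphi$ depends on $P$ only through $V_P$. This accounts for the agreement on the diagonal between $H_P$ and the kernel of the sheared, or ``dual'', symbol of \cite{RSC23}. It also gives at once the estimates for powers of $P$ stated in Section 6.2 of that article. Indeed, $V_{P^\kappa}(s)=V_P(s^{1/\kappa})$ for $\kappa>0$, so \eqref{eq:Ratio} and \eqref{eq:Laplace} hold for $P^\kappa$ with exponents $\mu_0/\kappa$ and $\mu_\infty/\kappa$.

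For the same reason, the method cannot see how $H_P^t(x)$ decays in $x$, and it does not address the question of off-diagonal bounds raised in \cite{RSC23}. We have also not revisited the perturbation theorem or the local limit theorem of that article.

\end{document}
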